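\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}
\title{A short proof of local well-posedness for the cubic Schr\"odinger
equation with data in $W^{s,p}$, $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Zhou proved that the cubic Schr\"odinger equation in $\R^n$, written
for the solution pulled back by the free group, is locally well posed in
$W^{s,p}$ when $\frac{2n}{n+1}<p<2$ and $s>n(1-\frac1p)$. We deduce this
theorem and its Besov endpoint from one linear convolution inequality,
which follows in a few lines from the dispersive estimate. We also give a
direct proof of his theorem in $L^p(\R)$, $1<p<2$. Both arguments work at
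the given exponent $p$ and use neither multilinear interpolation nor
Strichartz estimates.
\end{abstract}
\textbf{Keywords:} Cauchy problem, nonlinear Schr\"odinger equation, local
well-posedness, dispersive estimate, convolution operator.

\section{Introduction}
The linear Cauchy problem $iu_t-\triangle u=0$, $u(0)=u_0$ in $\R^n$,
$n\ge1$, is solved by
\[
u(t)=S(t)u_0=E_t*u_0,\qquad
E_t(x)=(-4\pi it)^{-\frac n2}e^{-i\frac{|x|^2}{4t}}.
\]
Put $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Expanding the square in
$E_t(x-y)$ gives
\begin{equation}\label{factor}
S(t)f(x)=e^{-i\frac{|x|^2}{4t}}\,\widehat{E_tf}\Big(-\frac{x}{2t}\Big).
\end{equation}
Throughout the paper $\|\cdot\|_p$ is the $L^p$ norm, and
\[
1<p<2,\qquad \frac1p+\frac1{p'}=1,\qquad
\gamma=n\Big(\frac1p-\frac12\Big),\qquad \sigma=n\Big(1-\frac1p\Big).
\]
By \eqref{factor}, the Hausdorff--Young inequality
$\|\hat f\|_{p'}\le C\|f\|_p$ is equivalent to the dispersive estimate
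\begin{equation}\label{disp}
\|S(t)f\|_{p'}\le Ct^{-\gamma}\|f\|_p,\qquad t>0.
\end{equation}

Now let $u$ solve $iu_t-\triangle u=\pm|u|^2u$, $u(0)=u_0$. Since $S(t)$
is unbounded on $L^p$, Zhou \cite{Zhou} proposed to measure
$v(t)=S(-t)u(t)$ instead of $u(t)$. Duhamel's formula becomes
\begin{equation}\label{eq}
v(t)=u_0+\kappa\int_0^tN_\tau\big(v(\tau),v(\tau),v(\tau)\big)\,d\tau,
\end{equation}
where $\kappa=\mp i$ and $N_t$ is the real-trilinear map
\begin{equation}\label{N}
N_t(f_1,f_2,f_3)=S(-t)\big[\,\overline{S(t)f_1}\;S(t)f_2\;S(t)f_3\big].
\end{equation}
We allow any complex $\kappa$ with $|\kappa|=1$, so the normalization
$\kappa=\pm1$ of \cite{Zhou} is included. Our purpose is to give a simpler
proof of the main theorem of that paper and of its endpoint version.

\begin{thm}[Zhou]\label{main}
Let $\frac{2n}{n+1}<p<2$ and $s>\sigma$, and let $X=W^{s,p}(\R^n)$, by
which we mean the Besov space $B^s_{p,p}(\R^n)$. For every $R>0$ there is
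$T>0$ such that, whenever $\|u_0\|_X\le R$, equation \eqref{eq} has
exactly one solution $v\in C([0,T],X)$. If $v,\tilde v$ are the solutions
for two such data $u_0,\tilde u_0$, then for $0\le t\le T$
\begin{equation}\label{bounds}
\|v(t)\|_X\le2\|u_0\|_X,\qquad
\|v(t)-\tilde v(t)\|_X\le2\|u_0-\tilde u_0\|_X.
\end{equation}
\end{thm}

\begin{thm}[Zhou]\label{endpoint}
For $\frac{2n}{n+1}<p<2$, the same conclusions hold with
$X=\dot B^\sigma_{p,1}(\R^n)$.
\end{thm}

Zhou proves a trilinear bound in $L^1$ by computing the kernel of $N_t$,
and a second one in $L^2$ for frequency localized functions. He combines
them by multilinear complex interpolation, and then sums over three dyadic
frequencies according to their order. His framework has since been applied
to Hartree equations \cite{HoshinoHyakuna} and, in one dimension, to other
powers and other data spaces \cite{Hyakuna1,Hyakuna2,Hyakuna3}. We know of
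no other proof of Theorem \ref{main} that covers all dimensions.

The proof given here rests on a linear inequality: convolution with the
product $E_t\cdot(a*b)$ is bounded on $L^p$, with norm at most
$Ct^{-\gamma}\|a\|_p\|b\|_p$. This replaces the two trilinear bounds and
the interpolation between them. Indeed, $E_tN_t$ is a convolution of three
functions, so it suffices to apply the inequality twice. Any two of the
three functions may serve as kernels, and therefore the frequencies never
have to be ordered.

\begin{rem}
Both hypotheses of Theorem \ref{main} can be read off from this
inequality. The kernel $a$ of a cutoff to frequencies below $2^j$ has
$\|a\|_p=C2^{j\sigma}$, which accounts for the regularity $\sigma$. The
condition $p>\frac{2n}{n+1}$ says that $t^{-2\gamma}$ is integrable at
$t=0$.
\end{rem}

On the line no derivatives are needed. This was shown for data in $L^2$ by
Tsutsumi \cite{Tsutsumi}, for data with $\hat u_0\in L^{p'}$ by Gr\"unrock
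\cite{Gruenrock}, and for equation \eqref{eq} in $L^p$ by Zhou
\cite{Zhou}, again by multilinear interpolation, with the Strichartz
estimate at one end. Section 4, which is not needed for the theorems
above, proves the last result directly.

\begin{thm}[Zhou]\label{line}
Let $n=1$, $1<p<2$, $\theta=\frac2p-1$ and $X=L^p(\R)$. There is a
constant $C_1=C_1(p)$, and for every $R>0$ there is $T>0$, such that
whenever $\|u_0\|_p\le R$, equation \eqref{eq} has exactly one solution
$v\in C([0,T],X)$ with
\begin{equation}\label{deriv}
\Big(\int_0^Tt^{\theta p'}\|\partial_tv(t)\|_p^{p'}\,dt\Big)^{1/p'}
\le C_1\|u_0\|_p^3.
\end{equation}
These solutions satisfy \eqref{bounds}.
\end{thm}

Constants $C$ may depend on $n,p,s$, but never on $t$, $T$ or the
functions being estimated. The Schwartz class is denoted by $\Sch$.

We end with the notation for Besov spaces. Fix $\psi\in C_0^\infty(\R^n)$,
supported in $|\xi|\le1$ and equal to $1$ for $|\xi|\le\frac12$. For
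$j\in\mathbb Z$ define
\[
\hat a_j(\xi)=\psi(2^{-j}\xi),\qquad P_jf=a_j*f,\qquad Q_j=P_{j+1}-P_j.
\]
These operators are uniformly bounded on $L^p$. The symbol of $Q_j$ is
supported in $2^{j-1}\le|\xi|\le2^{j+1}$. By this and by scaling,
\begin{equation}\label{repro}
Q_jf=a_{j+2}*Q_jf,\qquad \|a_{j+2}\|_p=C2^{j\sigma}.
\end{equation}
Let $[f]_{s,q}$ be the $\ell^q(\mathbb Z)$ norm of the sequence
$2^{js}\|Q_jf\|_p$. The space $B=\dot B^\sigma_{p,1}$ consists of the
tempered distributions $f=\sum_jQ_jf$ for which $\|f\|_B=[f]_{\sigma,1}$
is finite. On $B^s_{p,p}$, $s>0$, we use the norm $\|f\|_p+[f]_{s,p}$; any
equivalent norm would only change $T$. Both are Banach spaces in which
$\Sch$ is dense (see \cite[Chapter 2]{BCD} and \cite[Chapter 6]{Bergh}).
Summing over $j\le0$ and $j>0$ separately shows that
$\|f\|_B\le C\|f\|_{B^s_{p,p}}$ when $s>\sigma$.

\section{A Key Lemma}
The argument below is modelled on the classical proof that multiplication
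of the kernel by $a*b$, with $a\in L^{p'}$ and $b\in L^p$, preserves the
class of $L^p$ convolution operators; see Herz \cite{Herz}. We take both
factors in $L^p$, and then an $L^p\to L^{p'}$ bound is enough to start
from. Localizing a kernel in order to turn an off-diagonal bound into an
$L^p$ bound is also a familiar device, as in \cite{Fefferman}.

\begin{lem}\label{key}
For $a,b,f,g\in\Sch$ and $t>0$,
\begin{align}
\big\|\big(E_t\cdot(a*b)\big)*f\big\|_p
 &\le Ct^{-\gamma}\|a\|_p\|b\|_p\|f\|_p,\label{key1}\\
\|(E_tg)*f\|_p&\le Ct^{-\gamma}\|g\|_B\|f\|_p.\label{key2}
\end{align}
\end{lem}

\begin{proof}
Since $(a*b)(x-y)=\int a(x-z)b(z-y)\,dz$, the function on the left of
\eqref{key1} is
\[
h(x)=\int a(x-z)\,S(t)\big[b(z-\cdot)f\big](x)\,dz.
\]
Let $k\in\Sch$, and put $\alpha(z)=\|a(\cdot-z)k\|_p$ and
$\beta(z)=\|b(z-\cdot)f\|_p$. H\"older's inequality in $x$, then
\eqref{disp}, then H\"older's inequality in $z$ give
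\[
\Big|\int hk\,dx\Big|\le Ct^{-\gamma}\int\alpha(z)\beta(z)\,dz
\le Ct^{-\gamma}\|\alpha\|_{p'}\|\beta\|_p.
\]
By Fubini's theorem $\|\beta\|_p=\|b\|_p\|f\|_p$. Since
$\alpha^p=|a(-\cdot)|^p*|k|^p$ and $p'/p\ge1$, Young's inequality
$L^1*L^{p'/p}\subset L^{p'/p}$ gives
$\|\alpha\|_{p'}\le\|a\|_p\|k\|_{p'}$. Now \eqref{key1} follows by
duality.

By \eqref{repro} we have $g=\sum_ja_{j+2}*Q_jg$, and the series converges
uniformly. Applying \eqref{key1} to each term proves \eqref{key2}.
\end{proof}

To apply this we use the well known identity \eqref{conv} below. It
expresses the cancellation on which \cite{Zhou} relies; see also
\cite{HayashiNaumkin} and \cite[Section 2.2]{Hyakuna2}.

\begin{lem}\label{tri}
Let $f_1,f_2,f_3\in\Sch$ and $t>0$. For every permutation $(i,k,l)$ of
$(1,2,3)$,
\[
\|N_t(f_1,f_2,f_3)\|_p\le Ct^{-2\gamma}\|f_i\|_p\|f_k\|_B\|f_l\|_B.
\]
\end{lem}

\begin{proof}
Let $f_0=N_t(f_1,f_2,f_3)\in\Sch$, and insert \eqref{factor} in
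$S(t)f_0=\overline{S(t)f_1}\,S(t)f_2\,S(t)f_3$. The exponentials cancel,
leaving
$\widehat{E_tf_0}=\overline{\widehat{E_tf_1}}\,\widehat{E_tf_2}\,
\widehat{E_tf_3}$. With the notation $K^\dagger(x)=\overline{K(-x)}$, this
says that
\begin{equation}\label{conv}
E_tf_0=(E_tf_1)^\dagger*(E_tf_2)*(E_tf_3).
\end{equation}
Convolution with $K^\dagger$ has the same norm on $L^p$ as convolution
with $K$, because $K^\dagger*f=(K*f^\dagger)^\dagger$. Apply \eqref{key2}
to the $k$th and $l$th factors of \eqref{conv}, and divide by $|E_t|$,
which does not depend on $x$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{endpoint}}
We treat the two theorems together. Put $q=p$ in Theorem \ref{main}, and
$(s,q)=(\sigma,1)$ in Theorem \ref{endpoint}. In both cases $s>0$,
$2\gamma<1$ and $\|f\|_B\le C\|f\|_X$. We claim that
\begin{equation}\label{X}
\|N_t(f_1,f_2,f_3)\|_X\le Ct^{-2\gamma}\|f_1\|_X\|f_2\|_X\|f_3\|_X.
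\end{equation}

This follows from Lemma \ref{tri} as in the usual proof of a product
estimate. Let $f_i\in\Sch$ with $\|f_i\|_X=1$. Fix $j$ and put
$g_i=P_{j-3}f_i$, so that $\|g_i\|_B\le C$. The Fourier transform of
$N_t(g_1,g_2,g_3)$ is supported in $|\xi|\le3\cdot2^{j-3}<2^{j-1}$, where
the symbol of $Q_j$ vanishes. Hence
\begin{multline*}
Q_jN_t(f_1,f_2,f_3)=Q_j\big[N_t(f_1-g_1,f_2,f_3)\\
+N_t(g_1,f_2-g_2,f_3)+N_t(g_1,g_2,f_3-g_3)\big].
\end{multline*}
In each term use Lemma \ref{tri}, with the $L^p$ norm on
$f_i-g_i=\sum_{m\ge-3}Q_{j+m}f_i$:
\[
2^{js}\|Q_jN_t(f_1,f_2,f_3)\|_p\le Ct^{-2\gamma}
\sum_{i=1}^3\sum_{m\ge-3}2^{-ms}\,2^{(j+m)s}\|Q_{j+m}f_i\|_p.
\]
Since $s>0$, taking the $\ell^q$ norm in $j$ gives
$[N_t(f_1,f_2,f_3)]_{s,q}\le Ct^{-2\gamma}$. When $X=B^s_{p,p}$ we also
need the $L^p$ norm, which Lemma \ref{tri} bounds directly. This proves
\eqref{X} for Schwartz functions.

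For such functions $N_t(f_1,f_2,f_3)$ is continuous in $t$ with values in
$\Sch$. By density, $N$ extends to a continuous map
$(0,\infty)\times X^3\to X$ satisfying \eqref{X}. The extension is still
given by \eqref{N}, because \eqref{repro} and \eqref{disp} imply
$\|S(t)f\|_\infty\le Ct^{-\gamma}\|f\|_B$, so that the products in
\eqref{N} converge uniformly in $x$.

It remains to apply the contraction principle. Let $Y=C([0,T],X)$ and
\[
I(v_1,v_2,v_3)(t)=\kappa\int_0^t
N_\tau\big(v_1(\tau),v_2(\tau),v_3(\tau)\big)\,d\tau.
\]
By \eqref{X}, $I$ maps $Y^3$ to $Y$, and
\begin{equation}\label{I}
\|I(v_1,v_2,v_3)\|_Y\le\varepsilon\|v_1\|_Y\|v_2\|_Y\|v_3\|_Y
\end{equation}
with $\varepsilon=CT^{1-2\gamma}$. Choose $T$ so that
$24\varepsilon R^2\le1$. On the ball $\|v\|_Y\le2R$, the map
$v\mapsto I(v,v,v)$ vanishes at $0$ and has Lipschitz constant at most
$3\varepsilon(2R)^2\le\frac12$. Thus $v\mapsto u_0+I(v,v,v)$ is a
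contraction of this ball into itself, and its fixed point solves
\eqref{eq}. Two such solutions satisfy
\[
\|v-\tilde v\|_Y\le\|u_0-\tilde u_0\|_X+\tfrac12\|v-\tilde v\|_Y.
\]
This gives the second inequality in \eqref{bounds}. The first is the case
$\tilde u_0=0$.

Finally, let $v,w\in Y$ be any two solutions with the same data, and
suppose that they agree on $[0,t_0]$, where $0\le t_0<T$. Let $D$ be the
norm of $v-w$ in the space $Y$ of the interval $[0,t_0+\delta]$. Only
$[t_0,t_0+\delta]$ contributes to $I(v,v,v)-I(w,w,w)$ there, so
\begin{equation}\label{unique}
D\le C\delta^{1-2\gamma}(\|v\|_Y+\|w\|_Y)^2D.
\end{equation}
Hence $D=0$ for small $\delta$, and the largest interval $[0,t_0]$ on
which $v=w$ must be $[0,T]$. Theorems \ref{main} and \ref{endpoint} are
proved. \qed

\section{Proof of Theorem \ref{line}}
Let $n=1$, and write
\[
\|F\|_Z=\Big(\int_0^Tt^{\theta p'}\|F(t)\|_p^{p'}\,dt\Big)^{1/p'}.
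\]
For $f_1,f_2,f_3\in\Sch$ put
\begin{gather*}
\Phi(x,y,z)=\overline{f_1(x+y+z)}\,f_2(x+y)\,f_3(x+z),\\
H(x,r)=\int\Phi\Big(x,y,\frac ry\Big)\frac{dy}{|y|}.
\end{gather*}
Writing out the convolutions in \eqref{conv} and substituting $r=yz$, we
obtain
\begin{equation}\label{kernel}
\begin{split}
4\pi t\,N_t(f_1,f_2,f_3)(x)
&=\iint e^{i\frac{yz}{2t}}\Phi(x,y,z)\,dy\,dz\\
&=\int e^{i\frac r{2t}}H(x,r)\,dr.
\end{split}
\end{equation}

If the $f_i$ are read as Fourier transforms, the next inequality is a case
of a trilinear estimate of Gr\"unrock \cite[Section 2]{Gruenrock}, who
uses H\"older's inequality with power weights and then interpolates. With
a weight adapted to the functions, H\"older's inequality alone suffices.
The idea of measuring intervals by the mass of $|f|^p$ is borrowed from
Christ and Kiselev \cite{ChristKiselev}.

\begin{lem}\label{hyp}
We have $\|H\|_{L^p(\R^2)}\le C\|f_1\|_p\|f_2\|_p\|f_3\|_p$.
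\end{lem}

\begin{proof}
Assume that $\|f_i\|_p=1$, and define
\[
\rho(x)=\frac14\Big(e^{-\pi x^2}+\sum_{i=1}^3|f_i(x)|^p\Big),\qquad
m(a,b)=\Big|\int_a^b\rho\Big|.
\]
Then $\rho>0$ and $\int\rho=1$. The change of variables
$(a,b,c)=(x+y,x+z,x+y+z)$ preserves Lebesgue measure. Our weight is
$w=m(a,c)\,m(b,c)\le1$.

Fix $x$ and $r\ne0$. We first integrate $w$ over the hyperbola $yz=r$, on
which $dy/|y|=dz/|z|$. Where $|z|\le|y|/2$ we have
$w\le m(x+\frac y2,x+\frac{3y}2)$, and by Fubini's theorem
\[
\int_\R m\Big(x+\frac y2,x+\frac{3y}2\Big)\frac{dy}{|y|}
=\int_{1/2}^{3/2}\int_\R\rho(x+\eta y)\,dy\,d\eta=\log3.
\]
The part where $|y|\le|z|/2$ is symmetric. The rest of the hyperbola is
given by $|r|/2<y^2<2|r|$ and has measure $2\log2$. So the integral of $w$
is at most $2\log6$, and H\"older's inequality yields
\[
|H(x,r)|^p\le C\int_{yz=r}|\Phi|^pw^{1-p}\,\frac{dy}{|y|}.
\]
Integrate in $x$ and $r$, and use $|f_i|^p\le4\rho$:
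\begin{align*}
\|H\|_p^p&\le C\iiint|\Phi|^pw^{1-p}\,dx\,dy\,dz\\
&\le C\int\Big(\int m(a,c)^{1-p}\rho(a)\,da\Big)^2\rho(c)\,dc.
\end{align*}
The substitution $\zeta=\int_c^a\rho$ bounds the inner integral by
$\int_{-1}^1|\zeta|^{1-p}d\zeta$, which is finite because $p<2$.
\end{proof}

Let $G(x,\lambda)=\int e^{i\lambda r}H(x,r)\,dr$. Since
$(\theta-1)p'=-2$, the substitution $\lambda=\frac1{2t}$ and
\eqref{kernel} give the first inequality below. The others are Minkowski's
inequality ($p\le p'$), the Hausdorff--Young inequality in $r$, and Lemma
\ref{hyp}:
\begin{equation}\label{free}
\begin{split}
\|N_t(f_1,f_2,f_3)\|_Z&\le C\|G\|_{L^{p'}_\lambda L^p_x}
\le C\|G\|_{L^p_xL^{p'}_\lambda}\\
&\le C\|H\|_p\le C\|f_1\|_p\|f_2\|_p\|f_3\|_p.
\end{split}
\end{equation}

We pass to functions of time with the norm used in \cite{Zhou}. Let $Y$
now be the Banach space of functions
$v(t)=v(0)+\int_0^t\partial_\tau v\,d\tau$ with $v(0)\in L^p$ and
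$\partial_tv\in L^1([0,T],L^p)$, normed by
\[
\|v\|_Y=\|v(0)\|_p+\int_0^T\|\partial_tv\|_p\,dt
\ \ge\ \sup_{0\le t\le T}\|v(t)\|_p.
\]

\begin{lem}\label{transfer}
For $v_1,v_2,v_3\in Y$, the function $F(t)=N_t(v_1(t),v_2(t),v_3(t))$ is
defined for almost every $t$, and
$\|F\|_Z\le C\|v_1\|_Y\|v_2\|_Y\|v_3\|_Y$.
\end{lem}

\begin{proof}
Piecewise linear functions with values in $\Sch$ are dense in $Y$. Such a
function is a finite sum $v(t)=\sum_kc_k(t)g_k$ with $0\le c_k\le1$ and
$\sum_k\|g_k\|_p=\|v\|_Y$: take for the $g_k$ the value $v(0)$ and the
increments between consecutive nodes. For these functions the estimate
follows from \eqref{free} and the triangle inequality.

Approximate general $v_i$ in $Y$ by such functions. The corresponding
$F_\nu$ converge in $Z$ to some $F$. Along a subsequence, \eqref{disp}
gives $S(t)F_\nu(t)\to S(t)F(t)$ in $L^{p'}$ for almost every $t$. On the
other hand, each of the three factors of $S(t)F_\nu(t)$ converges in
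$L^{p'}$, so the product converges in measure to
$\overline{S(t)v_1(t)}\,S(t)v_2(t)\,S(t)v_3(t)$. This last product
therefore equals $S(t)F(t)$, and $F(t)$ is given by \eqref{N}.
\end{proof}

We can now finish the proof. Since $\theta p=2-p\in(0,1)$, H\"older's
inequality gives, for every interval $J\subset[0,T]$,
\begin{equation}\label{holder}
\int_J\|F(t)\|_p\,dt\le\Big(\int_Jt^{p-2}dt\Big)^{1/p}\|F\|_Z
\le C|J|^{1/p'}\|F\|_Z.
\end{equation}
By Lemma \ref{transfer} and \eqref{holder}, inequality \eqref{I} holds in
the present space $Y$ with $\varepsilon=CT^{1/p'}$, and \eqref{unique}
holds with $\delta^{1/p'}$ in place of $\delta^{1-2\gamma}$. The argument
of Section 3 thus gives a time $T$ depending only on $R$ and a unique
solution $v\in Y$, together with \eqref{bounds} and
$\|v\|_Y\le2\|u_0\|_p$. By Lemma \ref{transfer},
\[
\|\partial_tv\|_Z\le C\|v\|_Y^3\le8C\|u_0\|_p^3,
\]
which is \eqref{deriv}. Any solution in $C([0,T],L^p)$ that satisfies
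\eqref{deriv} belongs to $Y$ by \eqref{holder}, and so it coincides with
$v$. Theorem \ref{line} is proved. \qed

\end{document}
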